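\documentclass[prd,12pt]{revtex4}
\usepackage{amsmath}
\usepackage{slashed}

\def\d{\mathrm{d}}
\def\Li{\mathrm{Li}_2}

\begin{document}
\title{Completing the two-particle twist-$3$ radiative corrections to the $B \to \rho$ form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $O(\alpha_s)$ correction to the chiral-odd twist-$3$ term in the light-cone sum rules (LCSR) for the three longitudinal $B\to\rho$ form factors. This term survives in the heavy quark limit and supplies almost $30\%$ of $A_0(0)$, but current LCSR predictions include it only at tree level. Our result is in closed form and exact in the $b$-quark mass. It holds throughout the LCSR range of $q^2$ and for any twist-$2$ Distribution Amplitude (DA), including the holographic AdS/QCD one. Quark-gluon DAs are neglected. We test the result against the evolution of the DA, the $f_B$ sum rule and the large-recoil symmetry relations. In the pole mass scheme, it raises $A_0(0)$, $A_{12}(0)$ and $T_{23}(0)$ by about $8\%$.
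\end{abstract}

\maketitle

\section{Introduction}
In Ref.~\cite{Ahmady}, Ahmady, Campbell, Lord and Sandapen predicted the $B\to\rho$ form factors by inserting AdS/QCD DAs into the tree-level LCSR of Refs.~\cite{ABS,BB97}. More accurate sum rules are available. Ball and Braun \cite{BB98} added the $O(\alpha_s)$ corrections at twist $2$, and Ball and Zwicky (BZ) \cite{BZ} added those to the chiral-even twist-$3$ DAs $g_\perp^{(v,a)}$. The update by Bharucha, Straub and Zwicky (BSZ) \cite{BSZ} remains the standard input for $B\to\rho l\nu$ at low $q^2$. Sum rules with $B$-meson DAs \cite{GKvD,Gao} provide an independent determination with different nonperturbative inputs.

The other two twist-$3$ DAs, the chiral-odd $h_\parallel^{(s)}$ and $h_\parallel^{(t)}$, enter Refs.~\cite{BZ,BSZ} at tree level only. BZ count them as $O(m_\rho^2)$, and BSZ state that no $O(m_\rho^2)$ term is included at $O(\alpha_s)$. For a longitudinally polarized $\rho$, however, these DAs contribute at the same power of $1/m_b$ as the twist-$2$ DA. They are absent from the sum rules used in Ref.~\cite{Ahmady}.

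The goal of this paper is to compute their $O(\alpha_s)$ correction. Together with Ref.~\cite{BZ}, this completes the one-loop LCSR for all two-particle DAs of twist $2$ and $3$, in the approximation where quark-gluon DAs are neglected.

The closest earlier calculations are the twist-$3$ corrections for $B\to\pi$ \cite{BZpi,DKMMO}. These use the asymptotic pion DAs, for which the scalar DA is a constant, whereas the scalar DA of the $\rho$ integrates to zero. Sikandar and Aslam \cite{SA} have recently treated $B\to K_0^*$ at one loop. They also mention separate work in which the infrared divergences of the $B\to V$ sum rules are shown to cancel at $O(m_V^2)$. We have not seen that work and claim no priority for the cancellation. To our knowledge, the finite kernels and spectral densities given below are new.

\section{Twist-3 Distribution Amplitudes}
We take the light quarks to be massless and write $\bar u=1-u$. For a longitudinally polarized $\rho^+$ and light-like $x$, the definitions of Refs.~\cite{BBKT,BZ} give
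\begin{equation}
\langle\rho(p)|\bar u(x)d(0)|0\rangle=-f_\rho^\perp m_\rho\int_0^1\d u\,e^{iup\cdot x}\,\Phi(u)\;,\qquad
\Phi=-\frac12\frac{\d h_\parallel^{(s)}}{\d u}\;,
\label{scalar}
\end{equation}
where the Wilson line is implied. When quark-gluon DAs are neglected, the equations of motion give $h_\parallel^{(t)}=(2u-1)\Phi$ and \cite{BBKT,BN}
\begin{equation}
\Phi(u)=\int_0^u\d v\,\frac{\phi_\perp(v)}{\bar v}-\int_u^1\d v\,\frac{\phi_\perp(v)}{v}
=3\sum_{n\ge0}a_n^\perp P_{n+1}(2u-1)\;.
\label{WW}
\end{equation}
Here $\phi_\perp$ is the transverse twist-$2$ DA, $a_n^\perp$ are its Gegenbauer moments with $a_0^\perp=1$, and $P_n$ are Legendre polynomials. Note that
\begin{equation}
\int_0^1\d u\,\Phi(u)=0\;.
\label{zero}
\end{equation}
Terms of a kernel that do not depend on $u$ can therefore be dropped. We write $\doteq$ for equality up to such terms.

For $\mu\ge1$ GeV, the AdS/QCD DA of Ref.~\cite{Ahmady} reduces, to about one per mille, to
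\begin{equation}
\phi_\perp(u)\propto(u\bar u)^{-1/2}\exp\left(-\frac{\beta}{4u\bar u}\right)\;,\qquad\beta=\frac{4m_f^2}{m_\rho^2}\;,
\end{equation}
where $m_f$ is the quark mass parameter of the model. The substitution $2u-1=\sin\theta$ gives
\begin{equation}
a_2^\perp=\frac{7}{12}\left[\frac32+5\beta-\frac{5\sqrt{\beta/\pi}\,e^{-\beta}}{\mathrm{erfc}\sqrt\beta}\right]\;.
\label{a2}
\end{equation}
Thus $a_2^\perp=0.40$ and $-0.01$ for the two preferred values $m_f=0.14$ and $0.35$ GeV.

\section{Form factors}
We use the standard form factors $A_0$, $A_{12}$ and $T_{23}$ \cite{BSZ}, and rescale the last two as
\begin{equation}
A_L=\frac{8m_Bm_\rho}{\sqrt\lambda}A_{12}\;,\qquad
T_L=\frac{4m_B^2m_\rho}{(m_B+m_\rho)\sqrt\lambda}T_{23}\;,
\label{ALTL}
\end{equation}
with $\lambda=(m_B^2+m_\rho^2-q^2)^2-4m_B^2m_\rho^2$. Up to relative corrections of order $m_\rho^2$, which belong to higher twists, the matrix elements for a longitudinal $\rho$ are
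\begin{align}
\langle\rho|\bar u\gamma_\mu\gamma_5b|\bar B\rangle&=2iA_L\,p_\mu+i(A_0-A_L)\frac{2p\cdot q}{q^2}\,q_\mu\;,\nonumber\\
\langle\rho|\bar u\sigma_{\mu\nu}p^\mu q^\nu\gamma_5b|\bar B\rangle&=-\frac{(2p\cdot q)^2}{2m_B}\,T_L\;.
\label{ME}
\end{align}
The sum rules follow from the correlation functions
\begin{equation}
\Pi_\mu^{A,T}=i\int\d^4x\,e^{iq\cdot x}\langle\rho(p)|\mathrm{T}\{J_\mu^{A,T}(x)\;m_b\bar bi\gamma_5d(0)\}|0\rangle\;,
\end{equation}
with $J^A_\mu=\bar u\gamma_\mu\gamma_5b$ and $J^T_\mu=\bar u\sigma_{\mu\nu}q^\nu\gamma_5b$. Their $B$-meson pole is Eq.~\eqref{ME} multiplied by $m_B^2f_B/(m_B^2-(p+q)^2)$.

Let $m$ be the pole mass of the $b$ quark, and define
\begin{gather}
r_1=\frac{q^2}{m^2}\;,\quad r_2=\frac{(p+q)^2}{m^2}\;,\quad\kappa=r_2-r_1\;,\quad\kappa_1=u\kappa\;,\quad\kappa_2=\bar u\kappa\;,\quad r=r_1+\kappa_1\;,\nonumber\\
D=1-r\;,\quad\eta=\frac{\kappa_2-\kappa_1}{2}\;,\quad a=\frac{\alpha_sC_F}{4\pi}\;,\quad L=\ln\frac{\mu^2}{m^2}\;.
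\end{gather}
The chiral-odd twist-$3$ parts of the correlation functions are
\begin{equation}
\left(q\cdot\Pi^A,\;p\cdot\Pi^A,\;p\cdot\Pi^T\right)=mf_\rho^\perp m_\rho\int_0^1\d u\,\Phi(u)\left(iC_S,\;iC_V,\;mC_T\right)\;,
\label{fact}
\end{equation}
where
\begin{equation}
C_c\doteq\frac{\nu_c}{D}+aK_c\;,\qquad(\nu_S,\nu_V,\nu_T)=(1,\kappa_2,\eta)\;.
\end{equation}
The one-loop kernels $K_c$ are built from the functions
\begin{gather}
\ell(\tau)=\ln(1-\tau)\;,\quad j=-\frac{\ell}{\tau}\;,\quad N=-(1-\tau)j\;,\quad n=\frac{1+N}{\tau}\;,\nonumber\\
G=L\ell-\ell^2-\Li(\tau)\;.
\end{gather}
In the kernels, these functions are evaluated at $r_i$ when they carry a subscript $i=1,2$, and at $r$ otherwise. With $\Lambda_i=(\ell-\ell_i)/(r-r_i)$ and
\begin{equation}
W=\frac{2(G_1+G_2-2G)-4\ell-2j_2-3L-4}{D}-2\Lambda_1-2\Lambda_2\;,
\label{W}
\end{equation}
our main result is
\begin{align}
K_S&\doteq W-\frac{2j_1}{D}-2j\;,\label{KS}\\
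K_V&\doteq\kappa_2\left(W+\frac{3\ell_1+j_1-2}{D}\right)+\frac{\kappa n_1}{D}+r_2n+4G\;,\label{KV}\\
K_T&\doteq\eta\left(W+\frac{2\ell_1-L_T-2}{D}\right)+\kappa\left(j+\frac{N_1}{D}\right)+4G\;.\label{KT}
\end{align}
The DA is renormalized in the $\overline{\rm MS}$ scheme at the scale $\mu$, and the tensor current at the scale $\mu_T$, with $L_T=\ln(\mu_T^2/m^2)$. To use the $\overline{\rm MS}$ mass instead, add $(3L+4)\nu_c(p_c/D-2/D^2)$ to $K_c$, with $(p_S,p_V,p_T)=(3,1,2)$.

We now set $r_2=s+i0$ with $s>1>r_1$, and define
\begin{equation}
\frac\kappa\pi\,\mathrm{Im}\int_0^1\d u\,\Phi\,C_c=\Sigma_c=\nu_c(v)\Phi(v)+a\Sigma_c^{(1)}\;,\qquad v=\frac{1-r_1}{\kappa}\;.
\end{equation}
Solving Eqs.~\eqref{ME} and \eqref{fact} for the form factors introduces powers of $1/\kappa$. A pole at $\kappa=0$ lies where the light-cone expansion is valid, so it is common to both sides of the sum rule and cancels. The usual Borel transformation and continuum subtraction then give the chiral-odd twist-$3$ contribution
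\begin{equation}
F^{\rm tw3}(q^2)=\frac{mf_\rho^\perp m_\rho}{m_B^2f_B}\int_1^{s_0^B/m^2}\frac{\d s}{\kappa^2}\,\exp\left(\frac{m_B^2-m^2s}{M_B^2}\right)\sigma_F(s)\;,
\label{SR}
\end{equation}
where
\begin{equation}
\sigma_{A_0}=\Sigma_S\;,\qquad\sigma_{A_L}=\Sigma_S-\frac{2r_1}{\kappa}\Sigma_V\;,\qquad\sigma_{T_L}=-\frac{2m_B}{m\kappa}\Sigma_T\;.
\end{equation}
The one-loop spectral densities are
\begin{align}
\Sigma_S^{(1)}&=\mathcal W[\Phi]-2j_1\Phi(v)-2\kappa\int_v^1\d u\,\frac{\Phi}{r}\;,\nonumber\\
\Sigma_V^{(1)}&=\mathcal W[\kappa_2\Phi]+\left\{(s-1)(3\ell_1+j_1-2)+\kappa n_1\right\}\Phi(v)
+\kappa\int_v^1\d u\,\Phi\left(\frac{s(r-1)}{r^2}+4g\right)\;,\nonumber\\
\Sigma_T^{(1)}&=\mathcal W[\eta\Phi]+\left\{\eta(v)(2\ell_1-L_T-2)+\kappa N_1\right\}\Phi(v)
+\kappa\int_v^1\d u\,\Phi\left(\frac\kappa r+4g\right)\;.
\label{Sigma}
\end{align}
Here $g(r)=2\ln(r-1)-\ln r-L$ and, with $\chi(u)=(f(u)-f(v))/(u-v)$,
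\begin{equation}
\mathcal W[f]=wf(v)+2b\int_0^1\d u\,\chi+4\int_v^1\d u\,(g-1)\chi+2\int_v^1\d u\,\frac fu+2\int_0^v\d u\,\frac{f}{\bar u}\;.
\label{calW}
\end{equation}
The coefficients are $b=1/s-g(s)$ and $w=w_0+2-3L+2G_1-2b\ell_1$, where $\ell_s=\ln(s-1)$ and
\begin{equation}
w_0=\pi^2-6-2\ell_s^2+4\ell_s\left(\ln s-1+\frac1s\right)+6\Li(1-s)\;.
\end{equation}

In the heavy quark limit, the duality interval is $\bar u\lesssim\Lambda_{\rm QCD}/m$. The twist-$2$ term is proportional to $m^2f_\rho\int\d u\,\phi_\parallel/u$, with $\phi_\parallel$ vanishing linearly at $u=1$. Eq.~\eqref{SR} is proportional to $mf_\rho^\perp m_\rho\int\d u\,\Phi$, with $\Phi(1)\neq0$. The two terms are therefore of the same order.

\section{One-loop kernels}
In this section, we derive Eqs.~\eqref{KS}--\eqref{KT} and \eqref{Sigma}. We set $m=1$ and work in Feynman gauge in $d=4-2\epsilon$ dimensions.

We replace the $\rho$ by an on-shell quark and antiquark with spinors $\bar\psi_1,\psi_2$ and momenta $k_1,k_2$, where $p=k_1+k_2$. They carry fractions $u,\bar u$ and a small relative transverse momentum $k_\perp$. The $b$ quark has momentum $Q=q+k_1$, with $Q^2=r$ and $2k_i\cdot Q=\kappa_i$.

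The two $\gamma_5$ matrices lie on the same fermion line. Anticommuting them away reverses the sign of $m$, which affects only the prefactors in Eq.~\eqref{fact}. The $B$ vertex becomes the unit matrix and the weak vertex becomes $\slashed q$, $\slashed p$ or $\sigma=\frac12[\slashed p,\slashed q]$. By the Ward identity, the amplitude for $\slashed q$ equals that for the scalar current $m_b\bar ub$ up to a constant. We therefore need the vertices $\mathcal O=1,\slashed p,\sigma$, labelled $c=S,V,T$.

Only strings $X$ with an even number of Dirac matrices are chiral-odd. They are built from $k_1$, $k_2$ and $q$, so the Dirac equation reduces each of them to $\bar\psi_1X\psi_2=\langle X\rangle\bar\psi_1\psi_2$. The product $\bar\psi_1\psi_2$ is of first order in $k_\perp$, which is twist $3$, whereas $k_1\cdot k_2$ is of second order. We can thus put $k_1\cdot k_2=0$ in $\langle X\rangle$ and in the denominators, before integrating. The reduction rules are
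\begin{equation}
\langle\slashed k_1X\rangle=\langle X\slashed k_2\rangle=\langle\slashed k_2\slashed k_1X\rangle=\langle X\slashed k_2\slashed k_1\rangle=0\;,\qquad
\langle\slashed Q\slashed k_1\rangle=\kappa_1\;,\qquad\langle\slashed k_2\slashed Q\rangle=\kappa_2\;.
\label{rules}
\end{equation}
At tree level they give $\langle\mathcal O(\slashed Q+1)\rangle/D=\nu_c/D$.

Now $\bar\psi_1\psi_2$ is the matrix element of the operator in Eq.~\eqref{scalar}, whose loop corrections are scaleless. The other two-quark operators that contribute differ from this one by equations of motion and quark-gluon operators. Hence $C_c$ is the coefficient of $\bar\psi_1\psi_2$ with its collinear pole removed. This procedure is equivalent to the on-shell twist-$3$ projector of Ref.~\cite{BN}. The tree-level coefficients do not depend on $\epsilon$ and no evanescent structure occurs, so removing the pole leaves no finite remainder.

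\emph{Basic integrals.} Let $y$ be the Feynman parameter of the $b$ quark, $z=1-y$ and $L_\epsilon=L+1/\epsilon$. In every diagram, the combined denominator has the form $\Delta=y(1-z\tau)$. With the $\overline{\rm MS}$ factor $(\mu^2e^{\gamma_E})^\epsilon$ understood, we need
\begin{gather}
J_k(\tau)=\int_0^1\frac{z^k\,\d z}{1-z\tau}\;,\qquad
U(\tau)=\Gamma(\epsilon)\int_0^1\d y\,z\,\Delta^{-\epsilon}=\frac12(L_\epsilon+2-\ell-J_1)\;,\nonumber\\
I_k(\tau)=\Gamma(1+\epsilon)\int_0^1\d y\,z^k\Delta^{-1-\epsilon}\;,\qquad
I_1=\frac{2\ell-L_\epsilon}{1-\tau}-j\;,\qquad I_2=I_1-J_1\;.
\end{gather}
These satisfy
\begin{equation}
J_0=j\;,\qquad\tau J_{k+1}=J_k-\frac{1}{k+1}\;,\qquad(1-\tau)I_2=\ell-L_\epsilon-1-J_1\;.
\label{rec}
\end{equation}
We denote by $[f]_i=\int_0^1\d t\,f(r+t(r_i-r))$ the average of $f$ between $r$ and $r_i$. We split the bare kernel into self-energy, $B$-vertex, weak-vertex and box terms:
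\begin{equation}
K_c^{\rm bare}=\frac{\nu_c(E_c+B_c)+Y_c}{D}+Z_c\;.
\label{sum}
\end{equation}

\emph{Self-energy and counterterms.} The $b$-quark self-energy is $a$ times
\begin{equation}
\Gamma(\epsilon)\int_0^1\d y\left\{d-(d-2)z\slashed Q\right\}\Delta^{-\epsilon}=4L_\epsilon+6-4Dj-(L_\epsilon+1-\ell-J_1)\slashed Q\;,
\end{equation}
with $\tau=r$. We subtract its on-shell value $3L_\epsilon+4$, insert the remainder between two propagators $(\slashed Q+1)/D$, and reverse the sign. The cases $S,T$ select the even part of the result and $V$ the odd part. The bare mass in each scalar current adds $-(3L_\epsilon+4)$, and the tensor current counterterm adds $1/\epsilon+L-L_T$. Thus
\begin{align}
E_S&=-(L_\epsilon+2\ell-2j)-2(3L_\epsilon+4)\;,\nonumber\\
E_V&=-(L_\epsilon+1-\ell+J_1(r)-6j)-(3L_\epsilon+4)\;,\nonumber\\
E_T&=-(L_\epsilon+2\ell-2j)-(3L_\epsilon+4)+L_\epsilon-L_T\;.
\end{align}

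\emph{Vertex corrections.} Give the light quark the Feynman parameter $zt$. Then $\tau=r+t(r_i-r)$, with $i=1$ for the weak vertex and $i=2$ for the $B$ vertex. Each diagram equals
\begin{equation}
\frac aD\int_0^1\d t\int_0^1\d y\,z\left\{\frac{h^2}{2}\nu_c\Gamma(\epsilon)\Delta^{-\epsilon}-\mathcal N\,\Gamma(1+\epsilon)\Delta^{-1-\epsilon}\right\}\;.
\label{tri}
\end{equation}
Here $h=d,\,2-d,\,d-4$ for a scalar, vector or tensor vertex, and $\mathcal N$ is the numerator at zero shifted loop momentum. The collinear pole comes from $y=0$, so terms of order $\epsilon y$ in $\mathcal N$ can be dropped.

For the $B$ vertex, acting on $\psi_2$,
\begin{equation}
-\gamma^\alpha(z\slashed Q+zt\slashed k_2+1)\left((1-zt)\slashed k_2+y\slashed Q\right)\gamma_\alpha=-2z(1-t)\kappa_2-y(4z\tau-2\slashed Q)\;.
\end{equation}
After multiplication by $\slashed Q+1$, the last $\slashed Q$ becomes $r_c$, where $r_S=r_T=r$ and $r_V=1$. Using $(1-t)\kappa_2=r_2-\tau$ and Eq.~\eqref{rec}, we find
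\begin{equation}
B_c=\left[2L_\epsilon-2\ell-2(1-r_2)I_1-2(r_2+r_c)J_1\right]_2\;.
\end{equation}
For the weak vertex, the rules \eqref{rules} give
\begin{gather}
\mathcal N=\left\langle\gamma^\alpha\left((1-zt)\slashed k_1-y\slashed Q\right)\mathcal O\,(z\slashed Q-zt\slashed k_1+1)\gamma_\alpha(\slashed Q+1)\right\rangle=2z(1-t)\kappa_1\nu_c+yR_c\;,\nonumber\\
R_S=2r-4z\tau\;,\qquad R_V=2z(\kappa r-\kappa_2\tau)-2\kappa\;,\qquad R_T=\kappa\kappa_1-2r_1\eta\;.
\end{gather}
Inserting this in Eq.~\eqref{tri}, with $(1-t)\kappa_1=\tau-r_1$, we obtain
\begin{align}
Y_S&=\left[2L_\epsilon-2\ell-2(1-r_1)I_1-2(r_1+r)J_1\right]_1\;,\nonumber\\
Y_V&=\kappa_2\left[\ell-L_\epsilon-3-J_1-2(1-r_1)I_2\right]_1+2\kappa\left[J_1-rJ_2\right]_1\;,\nonumber\\
Y_T&=\eta\left[2\ell-2L_\epsilon-2-2(1-r_1)I_1\right]_1-\kappa\kappa_1\left[J_1\right]_1\;.
\end{align}

\emph{Box diagram.} Let $k$ be the gluon momentum and $M=\mathcal O(\slashed Q+\slashed k+1)$. The Dirac equation reduces the numerator $\gamma^\alpha(\slashed k_1+\slashed k)M(\slashed k-\slashed k_2)\gamma_\alpha$ to
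\begin{equation}
2M\slashed k\slashed k_1-2\slashed k_2\slashed kM+\gamma^\alpha\slashed kM\slashed k\gamma_\alpha\;.
\label{boxnum}
\end{equation}
With light-quark parameters $zt_1$ and $zt_2$, where $t_1+t_2\le1$, the loop momentum is shifted by $k_0=-zt_1k_1+zt_2k_2-yQ$, and $\tau=r-t_1\kappa_1+t_2\kappa_2$.

By Eq.~\eqref{rules}, the first two terms of Eq.~\eqref{boxnum} have no part quadratic in the shifted momentum. At $k=k_0$ they equal $2y(\kappa_2-\kappa_1)$, $2yz\kappa\kappa_2$ and $y\kappa^2$ for $S$, $V$ and $T$. They are integrated with the weight $-az^2\Gamma(2+\epsilon)\Delta^{-2-\epsilon}$, so that $yz^k$ gives $-aI'_{k+1}(\tau)$. Since $\int\d t_1\d t_2\,f'(\tau)=([f]_2-[f]_1)/\kappa$,
\begin{gather}
Z_S\doteq2(2u-1)\left([I_1]_2-[I_1]_1\right)\;,\qquad Z_V\doteq-2\kappa_2\left([I_2]_2-[I_2]_1\right)\;,\nonumber\\
Z_T\doteq-\kappa\left([I_1]_2-[I_1]_1\right)\;.
\end{gather}

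It remains to show that the last term of Eq.~\eqref{boxnum} gives a contribution independent of $u$. For $S$, $V$ and $T$ respectively, it equals
\begin{equation}
d\,k^2\;,\qquad d\,k^2(Q+k)\cdot p-2\epsilon\left(\tfrac12k^2[\slashed k,\slashed p]+\slashed k\sigma'\slashed k\right)\;,\qquad-2\epsilon\,\slashed k\sigma\slashed k\;,
\end{equation}
with $\sigma'=\frac12[\slashed p,\slashed Q]$. A factor $k^2$ cancels the gluon propagator and leaves a triangle that depends only on $r_1$ and $r_2$. In this triangle $(Q+k)\cdot p$ becomes $z\kappa/2$. The commutator becomes $O(y)$, has no pole and drops out.

In the remaining terms, the part quadratic in the shifted momentum is $O(\epsilon^2)$ times a single pole. The rest follows from $\langle\slashed k_0\sigma\slashed k_0\rangle=\frac12\kappa yz(t_1\kappa_1+t_2\kappa_2)+O(y^2)$, which also holds for $\sigma'$. It contributes
\begin{equation}
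-\kappa\int\d t_1\d t_2\,\frac{t_1\kappa_1+t_2\kappa_2}{(1-\tau)^2}=-\frac1\kappa\int_{r_1}^{r_2}\d\tau\,\frac{(r_2-\tau)(\tau-r_1)}{(1-\tau)^2}\;,
\end{equation}
which is again independent of $u$.

\emph{Sum of the diagrams.} The averages follow from the primitives
\begin{equation}
G'=I_1\;,\qquad N'=J_1\;,\qquad(\tau N+\tau)'=-\ell\;,\qquad(\ell+J_1)'=-2J_2\;,
\end{equation}
where $G$ is taken with $L\to L_\epsilon$. They give
\begin{gather}
[\ell]_i=\ell_i-1-D\Lambda_i\;,\qquad r[J_1]_i=D\Lambda_i+j_i\;,\qquad2[J_1-rJ_2]_1=n_1+D[J_1]_1\;,\nonumber\\
[\ell+(r+r_i)J_1]_i=D(\Lambda_i+j)+j_i-1\;,\nonumber\\
\sum_{i=1,2}(1-r_i)[f']_i=D\left([f']_1+[f']_2\right)+2f(r)-f(r_1)-f(r_2)\;.
\label{averages}
\end{gather}
We use the last identity with $f=G$ for $S$ and $T$, and with $f=G-N$ for $V$. Its first term on the right combines with the box in Eq.~\eqref{sum}. The combination is $-4(G_2-G_1)/\kappa\doteq0$ for $S$, $-4\kappa_2[I_2]_2\doteq4(G-N)$ for $V$, and $-2(G_1+G_2-2G)\doteq4G$ for $T$.

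For $S$ and $T$, the other terms follow directly from Eq.~\eqref{averages} and $j=Dj-\ell$. For $V$, we also use $1/r=1+D/r$ and find
\begin{align}
K_V^{\rm bare}\doteq{}&\kappa_2\left(W+\frac{3\ell_1+j_1-2}{D}+n\right)+\frac{\kappa n_1}{D}\nonumber\\
&+\kappa_1[J_1]_1-4\kappa_2[J_1]_2+4(G-N)\;.
\end{align}
Here $\kappa_1[J_1]_1\doteq N$, $\kappa_2[J_1]_2\doteq-N$ and $\kappa_2n+N\doteq r_2n$. We thus obtain Eqs.~\eqref{KS}--\eqref{KT} with $L_\epsilon$ in place of $L$, and the $\overline{\rm MS}$ subtraction replaces $L_\epsilon$ by $L$.

\emph{Imaginary parts.} Expanding $(1-r-i0)^{-1+\delta}$ in $\delta$ shows that $\pi^{-1}\mathrm{Im}$ acts as
\begin{gather}
\frac1D\to\delta(r-1)\;,\qquad\frac\ell D\to\left(\frac{1}{r-1}\right)_+\;,\qquad
\frac{\ell^2}{D}\to2\left(\frac{\ln(r-1)}{r-1}\right)_+-\frac{\pi^2}{3}\delta(r-1)\;,
\end{gather}
where the plus distributions have support on $r>1$ and integrate to zero over $1<r<2$. Similarly,
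\begin{gather}
\frac{\Li(r)}{D}\to\frac{\pi^2}{6}\delta(r-1)-\theta(r-1)\frac{\ln r}{r-1}\;,\nonumber\\
\Lambda_1\to-\frac{\theta(r-1)}{\kappa_1}\;,\qquad\Lambda_2\to-\frac{\theta(1-r)}{\kappa_2}\;,
\end{gather}
and $(G,j,n)\to(g,1/r,(r-1)/r^2)$ for $r>1$. Finally,
\begin{equation}
G_2-j_2=L\ell_s-\ell_s^2+\frac{5\pi^2}{6}+\ell_s\ln s+\Li(1-s)+\frac{\ell_s}{s}-i\pi b\;.
\end{equation}
Its imaginary part multiplies the principal value $\kappa\int\d u\,f/D=(\ell_1-\ell_s)f(v)-\int_0^1\d u\,\chi$. Collecting the terms proportional to $f(v)$ gives $w$, and Eqs.~\eqref{calW} and \eqref{Sigma} follow.

\section{Tests of the kernels}
Firstly, the collinear poles must match the evolution of the DA. Define
\begin{equation}
Hf(u)=\int_0^1\d u'\,\frac{f(u)-f(u')}{|u-u'|}\;.
\end{equation}
This operator is symmetric, and it maps $u^k$ to $2S_ku^k$ plus lower powers, where $S_k=\sum_{i=1}^k1/i$. Its eigenfunctions are therefore the $P_k(2u-1)$. The known evolution \cite{BBKT,BZ},
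\begin{equation}
\frac{\d\ln(f_\rho^\perp a_n^\perp)}{\d\ln\mu^2}=-a(4S_{n+1}-3)\;,
\end{equation}
then requires $\partial K_c/\partial L\doteq(2H-3)(\nu_c/D)$ at fixed $L_T$. Direct integration gives $H(1/D)=(\ell_1+\ell_2-2\ell)/D$, so that $\partial W/\partial L=(2H-3)(1/D)$. For $c=V,T$ we have $H(\nu_c/D)\doteq\nu_cH(1/D)+2\ell$, and the extra term is supplied by $4G$. The requirement is met in all three cases, for every DA.

Secondly, for $p\to0$ the scalar kernel must reduce to the coefficient of the quark condensate in the sum rule for $f_B$. The $u$-independent terms dropped from Eq.~\eqref{KS} are the average of $(d-4)I_1=2/(1-\tau)$ between $r_1$ and $r_2$. Restoring them and using the $\overline{\rm MS}$ mass, we find at $r_1=r_2=r$
\begin{equation}
K_S=-\frac{2r(3L+4)}{D^2}+\frac{6(1+N)}{D}\;.
\end{equation}
After the Borel transformation, this multiplies the tree-level term by
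\begin{equation}
1+6a\left\{1+(1-x)\left(L+\frac43\right)-e^x\Gamma(0,x)\right\}\;,\qquad x=\frac{m^2}{M_B^2}\;,
\end{equation}
which is the result of Jamin and Lange \cite{JL}.

Thirdly, we test the large-recoil counterparts of the Isgur-Wise relations \cite{IW}. The heavy quark limit corresponds to $s\to1$ at fixed $r_1$. Because of Eq.~\eqref{zero}, $\mathcal W[\bar u\Phi]$ vanishes in this limit. Eq.~\eqref{Sigma} then gives
\begin{equation}
\frac{\Sigma_V^{(1)}}{\kappa}\to n_1\Phi(1)\;,\qquad-\frac{2\Sigma_T^{(1)}}{\kappa}-\Sigma_S^{(1)}\to-(L_T+2+4N_1)\Phi(1)\;.
\end{equation}
With $\mathcal L=-N_1=-(1-r_1)\ln(1-r_1)/r_1$, we obtain
\begin{equation}
\frac{A_L^{\rm tw3}}{A_0^{\rm tw3}}\to1+a(2\mathcal L-2)\;,\qquad
\frac{T_L^{\rm tw3}}{A_0^{\rm tw3}}\to1+a\left(\ln\frac{m^2}{\mu_T^2}-2+4\mathcal L\right)\;.
\end{equation}
These are exactly the vertex corrections of Beneke and Feldmann \cite{BF}. Their spectator corrections to these ratios involve only $\phi_\parallel$, and so should not appear here.

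\section{Semileptonic decay rates}
The longitudinal helicity amplitude for $B\to\rho l\nu$ is $H_0=\sqrt{\lambda/q^2}\,A_L$, so that
\begin{equation}
\frac{\d\Gamma_L}{\d q^2}=\frac{G_F^2|V_{ub}|^2}{192\pi^3m_B^3}\,\lambda^{3/2}A_L^2(q^2)\;.
\end{equation}
The transverse amplitudes are not affected by our correction.

For the asymptotic DA, $\Phi=3(2u-1)$, the integrals in Eq.~\eqref{Sigma} can be done in closed form. At $q^2=0$, with $\xi=2/s-1$,
\begin{align}
\sigma_{A_0}=\sigma_{A_L}={}&3\xi+a\left\{3\xi(w_0+L)-6(1+4\xi)\ell_s-6\ln s-24(1-\xi)\right\}\;,\\
\frac{m}{m_B}\sigma_{T_L}={}&3\xi^2+a\left\{3\xi^2(w_0+L-L_T)-6(1+4\xi^2)\ell_s\right.\nonumber\\
&\qquad\qquad\left.+\,6(3-2\xi)\ln s+30\xi^2-6\xi-18\right\}\;.
\end{align}

To estimate the size of the correction, we take $m=4.8$ GeV, $M_B^2=6~\mbox{GeV}^2$ and $s_0^B=34~\mbox{GeV}^2$, as in Ref.~\cite{Ahmady}. We also use $\mu=2.2$ GeV, $\mu_T=m$, $\alpha_s=0.29$, $f_\rho^\perp=0.145$ GeV, $m_\rho=0.775$ GeV, $m_B=5.28$ GeV and $f_B=0.16$ GeV. The last value is typical of the one-loop sum rule for this pole mass. The remaining integral over $s$ was evaluated by hand, using a five-point Gauss rule in $\sqrt{s-1}$ with the logarithms at $s=1$ integrated exactly. Table \ref{tab:shifts} shows the results at the two ends of the low-$q^2$ bin considered in Ref.~\cite{Ahmady}.

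\begin{table}[h]
\begin{center}
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\mbox{Form factor}&q^2~[\mbox{GeV}^2]&\mbox{Tree level}&c_F&\delta_F&\mbox{Shift}\\ \hline
A_0=A_L&0&0.103&10.7&0.28&+0.029\\ \hline
T_L&0&0.091&12.9&0.35&+0.032\\ \hline
A_0&8&0.194&12.8&0.35&+0.067\\ \hline
A_L&8&0.178&12.4&0.33&+0.059\\ \hline
T_L&8&0.162&14.7&0.40&+0.065\\ \hline
\end{array}
\]
\end{center}
\caption{The chiral-odd twist-$3$ term for the asymptotic DA. Its relative one-loop correction is $\delta_F=a(c_F+L)$. The last column is the resulting change in the form factor.}
\label{tab:shifts}
\end{table}

The relative correction depends weakly on $a_2^\perp$. Keeping this moment in Eq.~\eqref{WW}, we find at $q^2=0$
\begin{equation}
\delta_{A_0}=a\,\frac{4.05+0.80\,a_2^\perp+(0.379+0.283\,a_2^\perp)L}{0.379+0.065\,a_2^\perp}\;.
\end{equation}
Over the AdS/QCD range $-0.01\le a_2^\perp\le0.40$ found from Eq.~\eqref{a2}, this varies only between $0.28$ and $0.27$.

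Corrections of this size are usual in the pole scheme, where they are largely compensated by the radiative correction to $f_B$. BSZ already divide by the one-loop $f_B$, so the term computed here is to be added to their numerator. In Table \ref{tab:compare}, we compare the shifts with their predictions. The comparison is indicative, since our inputs and invariant amplitudes are not identical to theirs.

\begin{table}[h]
\begin{center}
\[
\begin{array}{|c|c|c|}\hline
\mbox{Form factor}&\mbox{BSZ}&\mbox{Shift (this paper)}\\ \hline
A_0(0)&0.36\pm0.04&+0.029\\ \hline
A_{12}(0)&0.30\pm0.04&+0.024\\ \hline
T_{23}(0)&0.75\pm0.08&+0.06\\ \hline
\end{array}
\]
\end{center}
\caption{The one-loop chiral-odd twist-$3$ shifts compared to the LCSR predictions of Ref.~\cite{BSZ}.}
\label{tab:compare}
\end{table}

All three form factors rise by about $8\%$, which is roughly two thirds of their quoted uncertainty. At $q^2=0$ the decay is purely longitudinal. With the other inputs fixed, the predicted rate there rises by about $17\%$, and the value of $|V_{ub}|$ extracted from that point falls by $7$--$8\%$. New values for the integrated rate and for $\Gamma_L/\Gamma_T$ would require a refit of the thresholds and of the $q^2$ dependence, which we have not attempted.

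\section{Conclusions}
We have computed the $O(\alpha_s)$ correction to the chiral-odd twist-$3$ term in the LCSR for the longitudinal $B\to\rho$ form factors. The kernels, Eqs.~\eqref{KS}--\eqref{KT}, and their spectral densities, Eq.~\eqref{Sigma}, hold for any twist-$2$ DA and retain the full dependence on $m_b$ and $q^2$. They reproduce the evolution of the DA, the quark condensate term of the $f_B$ sum rule and the large-recoil symmetry relations. In the pole scheme, the correction is $28$--$40\%$ of the tree-level term at the points considered, and it raises the longitudinal form factors at $q^2=0$ by about $8\%$. Radiative corrections to the quark-gluon and twist-$4$ terms are not included, and the usual assumptions of quark-hadron duality and a narrow $\rho$ remain. Up to strange quark mass effects, the same kernels apply to $B\to K^*$ and $B_s\to\phi$.

\end{document}
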